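\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}

\newcommand{\kw}[1]{\mathsf{#1}}
\newcommand{\ta}{\kw{a}}
\newcommand{\tb}{\kw{b}}
\newcommand{\fc}{\kw{fc}}
\newcommand{\con}{\kw{con}}
\newcommand{\rec}{\kw{rec}}
\newcommand{\ind}{\kw{ind}}
\newcommand{\sol}{\mathrm{sol}}
\newcommand{\comp}{\kw{comp}}
\newcommand{\coe}{\kw{coe}}
\newcommand{\hcom}{\kw{hcom}}
\newcommand{\fst}{\kw{fst}}
\newcommand{\snd}{\kw{snd}}
\newcommand{\Path}{\kw{Path}}
\newcommand{\Lin}{\kw{Line}}
\newcommand{\sort}{\kw{sort}}
\newcommand{\elim}{\kw{elim}}
\newcommand{\Tm}{\mathrm{Tm}}
\newcommand{\Vl}{\mathrm{Vl}}
\newcommand{\Ind}{\mathrm{Ind}}
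\newcommand{\id}{\mathrm{id}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\UK}[1]{\mathcal{U}^{\kw{Kan}}_{#1}}
\newcommand{\sub}[2]{\langle #1/#2\rangle}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\dl}[1]{\langle #1\rangle}
\newcommand{\steps}{\longmapsto}
\newcommand{\too}{\rightsquigarrow}
\newcommand{\on}{\hookrightarrow}

\title{Inductive-Inductive Types in \\ Computational Higher Type Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the computational semantics of Cartesian cubical type theory from indexed cubical inductive types to a schema of \emph{cubical inductive-inductive types}. A signature may declare several sorts, whose indices refer to earlier sorts and constructors, together with infinitary constructors of any dimension. No truncation is assumed. We prove that every signature determines Kan types, that the univalent universes are closed under their formation, and that they have the general dependent eliminator, with exact computation rules on all constructors. We also prove canonicity. The schema contains that of Cavallo and Harper, as well as the Cauchy reals and surreal numbers of the HoTT Book, which their theorem excludes. The main step is coercion along a line of signatures, which we derive from initiality and an extension theorem for algebras.
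\end{abstract}

\section{Introduction}

Computational higher type theory \cite{III} explains types as relations on untyped programs that may mention dimension names. Cavallo and Harper \cite{IV} added a schema of indexed cubical inductive types, and proved that each instance is a Kan type with an eliminator and a canonicity theorem. We call these papers Part~III and Part~IV. Part~IV names one class of definitions in the HoTT Book \cite{book} that it leaves uninterpreted, the inductive-inductive ones. This paper treats that class.

An inductive-inductive definition generates a type together with families indexed by it. A familiar example is a syntax of contexts and types. Here it has a Kan type $E$ of base types as a parameter, and one path constructor:
\begin{align*}
\kw{Con}&:\sort, \qquad \kw{Ty}:\sort(\kw{Con}), \qquad \kw{nil}:\kw{Con},\\
\kw{ext}&:(g{:}\kw{Con})\times\kw{Ty}(g)\to\kw{Con}, \qquad \kw{base}:(g{:}\kw{Con})\times E\to\kw{Ty}(g),\\
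\kw{sig}&:(g{:}\kw{Con})\times(a{:}\kw{Ty}(g))\times\kw{Ty}(\kw{ext}(g,a))\to\kw{Ty}(g),\\
\kw{join}^x&:(g{:}\kw{Con})\times(a{:}\kw{Ty}(g))\times(b{:}\kw{Ty}(\kw{ext}(g,a)))\to\kw{Con}\\
&\qquad[x=0\on\kw{ext}(\kw{ext}(g,a),b)\mid x=1\on\kw{ext}(g,\kw{sig}(g,a,b))].
\end{align*}
The Book's Cauchy reals are a second example. They are generated together with a closeness relation, and the limit constructor takes infinitely many proofs of closeness.

Such definitions raise two difficulties. First, the equality on the indices of $\kw{Ty}$ is itself being defined, so we cannot take a least fixed point among families over a given index type. Second, a Kan type must support coercion along every line of parameters, including a line in $E$ given by univalence. Part~IV coerces a constructor by coercing its arguments and then correcting its index and boundary. For $\kw{sig}(g,a,b)$, coercing $b$ in this way calls coercion in $\kw{Con}$ on a line $\kw{ext}(g^w,a^w)$ assembled from the results of earlier coercions. That line is no subterm of the input, so induction on the input does not justify the call.

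We resolve both difficulties and obtain the following.

\begin{theorem}\label{thm:main}
There is a cubical type system, containing the type formers and univalent universes of Part~III, in which the following hold for every signature $S$ (Definition~\ref{def:judg}).
\begin{enumerate}
\item Each sort $X$ gives a family of Kan types $\ind_S^X(D)$, and equal signatures and indices give equal Kan types. These belong to $\UK{j}$ when $S$ is a signature over the types of $\UK{j}$.
\item The constructors have their declared types and satisfy their boundary equations exactly.
\item There is a dependent eliminator into Kan types, in which the motive for a sort may depend on the results of elimination on its indices. It computes exactly on constructors of every dimension.
\item Every closed member of $\ind_S^X(D)$ evaluates to a constructor or a formal composite, and is exactly equal to that value. With no free dimension names, a member of an unindexed sort evaluates to a constructor without boundary, and a member of an indexed sort is equal to such a constructor under finitely many formal coercions.
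\end{enumerate}
\end{theorem}

The idea for coercion is as follows. Let $S$ vary in a dimension $w$, let $I_w$ be its initial algebra, and suppose we want to coerce to $w=s$. We show that any algebra at $s$ extends to a line of algebras that has composition along $w$. This takes a recursion on the signature and none on elements. Extend $I_s$ to such a line $C_w$. Initiality gives homomorphisms $h_w:I_w\to C_w$, and it forces $h_s$ to be the identity. Coercion from $r$ to $s$ is then $h_r$ followed by coercion in $C$.

\paragraph{Outline}
Section~\ref{sec:chtt} recalls the framework. Sections~\ref{sec:schema} and~\ref{sec:alg} define signatures and their algebras. Section~\ref{sec:ind} constructs the initial algebra and the type system, and proves canonicity. Section~\ref{sec:rules} establishes the Kan operations and the eliminator. The remaining sections give examples and comparisons, and Appendix~\ref{app:op} lists the new reductions.

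\section{Computational Higher Type Theory}\label{sec:chtt}

We use the deterministic programming language of Part~III, extended as in Appendix~\ref{app:op}. We write $M\steps M'$ for a step and $M\Downarrow V$ for evaluation. Dimension abstraction and application are $\dl{x}M$ and $M@r$.

\paragraph{Dimensions}
A dimension is $0$, $1$, or a name. Given a finite set of names $\Psi$, a term $M$ over $\Psi$, and a substitution $\psi:\Psi'\to\Psi$, the term $M\psi$ is an \emph{aspect} of $M$. A constraint $r=r'$ holds when its two sides are the same. A list $\Xi$ of constraints is \emph{met} when at least one of them holds. It is \emph{valid} when it is met or contains both $r=0$ and $r=1$ for some $r$, and \emph{admissible} when it is valid or empty. Substitution preserves these properties, and a valid list without names is met. ``Wherever $\Xi$ is met'' means after every $\psi$ for which $\Xi\psi$ is met.

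\paragraph{Relations}
A $\Psi$-relation $R$ has a relation $R_\psi$ on closed terms over $\Psi'$ for each $\psi:\Psi'\to\Psi$. We put $(R\psi)_{\psi'}=R_{\psi\psi'}$, write $M\sim M'\in R$ for $R_\id(M,M')$, and write $M\in R$ for $M\sim M\in R$. We call $R$ \emph{stable} if $R_\psi(M,M')$ implies $R_{\psi\psi'}(M\psi',M'\psi')$.

\begin{definition}
A \emph{carrier} over $\Psi$ is a stable $\Psi$-relation whose components are partial equivalence relations (PERs), and which satisfies
\begin{itemize}[leftmargin=4em]
\item[(Exp)] if for every $\psi'$ there is $M''$ with $M\psi'\steps^*M''$ and $R_{\psi\psi'}(M'',M'\psi')$, then $R_\psi(M,M')$.
\end{itemize}
A \emph{family of carriers} over $R$ consists of relations $Q_\psi[D]$ such that, whenever $R_\psi(D,D')$, we have $Q_\psi[D]=Q_\psi[D']$ and $\psi'\mapsto Q_{\psi\psi'}[D\psi']$ is a carrier. For $\psi=\id$ we call this carrier $Q[D]$.
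\end{definition}

Members of a carrier need not terminate. We use this freedom in Theorem~\ref{thm:init}.

For a $\Psi$-relation $\alpha$ on values, $\Tm(\alpha)_\psi(M,M')$ means the following. For all $\psi_1,\psi_2$, we may evaluate $M\psi_1$, apply $\psi_2$, and evaluate again, or we may evaluate $M\psi_1\psi_2$, and likewise for $M'$. All four computations must terminate, in values related by $\alpha_{\psi\psi_1\psi_2}$. The operator $\Tm$ is monotone, commutes with substitution, preserves PERs, and always yields a stable relation. We call $\alpha$ \emph{value-coherent} if $\alpha\subseteq\Tm(\alpha)$.

\begin{proposition}[{\cite[Lemmas A.2, A.3, A.5]{IV}}]\label{prop:tm}
Let $\alpha$ be a $\Psi$-PER on values. Then $\Tm(\alpha)$ is a carrier. If $\alpha$ is stable, it is value-coherent. If $\alpha$ is value-coherent, each member of $\Tm(\alpha)$ is related to its value.
\end{proposition}

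We need five constructions on relations. The first four are $\Tm(\alpha)$ for the indicated $\alpha$.
\begin{itemize}
\item $\Sigma(R,Q)$: $\alpha_\psi$ relates $\pair MN$ and $\pair{M'}{N'}$ when $R_\psi(M,M')$ and $Q_\psi[M](N,N')$.
\item $\Pi(R,Q)$: $\alpha_\psi$ relates $\lambda a.N$ and $\lambda a.N'$ when $Q_{\psi\psi'}[M](N\psi'[M/a],N'\psi'[M'/a])$ for all $\psi'$ and $R_{\psi\psi'}(M,M')$.
\item $\Lin_xR$, for $R$ over $(\Psi,x)$: $\alpha_\psi$ relates $\dl xM$ and $\dl xM'$ when $R_{(\psi,y/x)}(M\sub yx,M'\sub yx)$ for all fresh $y$.
\item $\Path_{x.R}(M_0,M_1)$: the same, with the further conditions $R_{(\psi,\varepsilon/x)}(M\sub\varepsilon x,M_\varepsilon\psi)$ for $\varepsilon=0,1$.
\item $[\Xi]R$ relates $M$ and $M'$ at $\psi$ when $R_{\psi\psi'}(M\psi',M'\psi')$ for all $\psi'$ such that $\Xi\psi\psi'$ is met.
\end{itemize}
These make sense for arbitrary relations. They yield stable relations, and they are monotone except in the domain of $\Pi$. On types, $\Sigma$, $\Pi$ and $\Path$ are those of Part~III. A \emph{system} $[\Xi_1\on N_1\mid\dots\mid\Xi_n\on N_n]$ steps to the first $N_i$ whose list is met. The next two lemmas are proved in Appendix~\ref{app:lem}.

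\begin{lemma}\label{lem:formers}
The five constructions take carriers and families of carriers to carriers. Pairs, functions, lines and paths satisfy the usual introduction, elimination, $\beta$, $\eta$ and endpoint rules. If $N_i\sim N'_j\in R$ wherever $\Xi_i$ and $\Xi_j$ are both met, for all $i,j$, then the systems formed from the $N_i$ and the $N_i'$ are related in $[\Xi_1,\dots,\Xi_n]R$, and are related to $N_i$ wherever $\Xi_i$ is met.
\end{lemma}

\begin{lemma}\label{lem:eval}
Let $R$ be a carrier whose members, at every aspect, have values and are related to them. Then its restriction $\Vl(R)$ to values is value-coherent, and $R=\Tm(\Vl(R))$.
\end{lemma}

\paragraph{Cubical type systems}
A cubical type system is a set of tuples $(\Psi,E,E',\varphi)$, saying that the values $E,E'$ are equal names for the relation $\varphi$ on values. It satisfies four conditions \cite[Definition 2.3]{IV}:
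\begin{enumerate}[label=(\arabic*),nosep]
\item the names determine $\varphi$;
\item $\varphi$ is a PER;
\item for fixed $\Psi$ and $\varphi$, equality of names is a PER;
\item the aspects of $E,E'$ evaluate coherently, as in $\Tm$, to equal names for the components of a $\Psi$-relation.
\end{enumerate}
A \emph{pretype} $E$ is a term that coherently names a value-coherent $\alpha$, and $M\doteq M'\in E$ means $M\sim M'\in\Tm(\alpha)$. This is \emph{exact equality}. Open judgments quantify over all aspects and equal closed instances.

A pretype is \emph{Kan} when all its aspects satisfy the following \cite[Definitions 2.4, 2.5]{IV}. For valid $\vec\xi$, and a cap $M$ and tubes $N_i$ that agree on overlaps, $\hcom_E^{r\too r'}(M;\overrightarrow{\xi_i\on y.N_i})$ is a member of $E$ and respects equality (K1). It equals $M$ when $r=r'$ (K2), and $N_i\sub{r'}y$ when $\xi_i$ holds (K3). Further, $\coe^{r\too r'}_{w.E}$ takes equal members of $E\sub rw$ to equal members of $E\sub{r'}w$ (K4), and is the identity when $r=r'$ (K5). Equal Kan types must have equal operations.

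It is convenient to combine these operations. A \emph{problem} in a carrier $R$ over $(\Psi,w)$ consists of dimensions $r,r'$ and an admissible $\Xi$, all over $\Psi$, and a term $N\in[w=r,\Xi]R$. A \emph{solution} is a member of $R\sub{r'}w$ that is related to $N\sub{r'}w$ wherever $(r'=r,\Xi)$ is met. The program $\comp^{r\too r'}_{w.E}(\Xi;w.N)$ steps to a coercion if $\Xi$ is empty and to a heterogeneous composite $\kw{com}$ otherwise. By K4, K5 and \cite[Proposition 2.6]{IV}, it solves all problems in a Kan type $E$, and it respects equality of $E$ and of $N$.

\section{Schema}\label{sec:schema}

\begin{definition}
\emph{Argument types} and \emph{declaration lists} are given by
\begin{align*}
\ta,\tb,\Delta&::=E\mid X(t)\mid(p{:}\ta)\times\tb\mid(e{:}E)\to\tb\mid\Path_{x.\ta}(t_0,t_1)\mid\Lin_x\ta\mid[\Xi]\ta,\\
S&::=\cdot\;\mid\; S,X:\sort\;\mid\; S,X:\sort(\Delta)\;\mid\; S,c^{\vec x}:(p{:}\ta)\to X(t)\,[\Xi\on b].
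\end{align*}
Here $E,t,b$ are \emph{schematic programs}: arbitrary programs that may also contain calls $\omega(t)$ to the operations described below. We call $E$ an \emph{external} type. An argument type is \emph{proper} if it is formed without $\Lin$ and $[\Xi]$. A declaration uses only proper argument types, and mentions only earlier declarations.
\end{definition}

Write $\Delta_X$ for the index type of $X$. A sort declared as $X:\sort$ is \emph{unindexed}. We give it the external index type $\mathbf 1=\kw{void}\to\kw{void}$, which has one member up to exact equality, and we omit that index from the notation.

An \emph{operation} is a declared constructor $c$ or the \emph{formal composition} $\fc_X$ of a sort. A \emph{head} $\omega$ is an operation with its dimension arguments supplied. Each head has an arity
\[
(p{:}\ta_\omega)\to X_\omega(t_\omega)\,[\Xi_\omega\on b_\omega].
\]
For the head $c^{\vec r}$, substitute $\vec r$ for $\vec x$ in the declaration. The heads of $\fc_X$ are $\fc_X^{r\too r';\Xi}$ with $\Xi$ admissible, and with $\Xi$ nonempty if $X$ is unindexed. Their arity is
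\[
\bigl(p:(d{:}\Lin_z\Delta_X)\times\Lin_z[z=r,\Xi]X(d@z)\bigr)\to X(\fst(p)@r')\;[(r'=r,\Xi)\on\snd(p)@r'].
\]
Thus $\fc_X$ solves problems along lines of indices, with the signature held fixed. When $\Xi$ is empty we call it a \emph{formal coercion}. Heads are closed under dimension substitution, and arities commute with it. The \emph{entries} of $S$ are its sorts and operations in order, with $\fc_X$ placed directly after $X$.

\begin{definition}
A \emph{structure} $A$ for a list of entries over $\Psi$ has two parts. The first is a relation $X^A_\psi[D]$ for every sort $X$, substitution $\psi$, and closed term $D$. The second is a list $\cO_A$ of \emph{clauses}, one per operation. A clause is a program abstracted over the dimension arguments, the argument $p$, and, for $\fc_X$, a variable standing for the list $\Xi$.

We write $\omega^A(P)$ for an instance of a clause, and $t^A$ for the program obtained by expanding all calls in $t$. A closed argument type $\ta$ denotes a $\Psi$-relation $\ta^A$ as follows. For $\ta=E$, the component at $\psi$ is exact equality in $E^A\psi$, or is empty if that is not a pretype. For $\ta=X(t)$, it is $X^A_\psi[t^A\psi]$. The other forms use the constructions of Section~\ref{sec:chtt}.
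\end{definition}

The interpretation commutes with dimension substitution. For fixed clauses it is monotone in the relations of $A$, since domains of functions are external.

A \emph{map} $h$ gives a program $h_X(-)$ with one free variable for each sort. It acts on argument types by
\begin{align*}
h_E(M)&=M, & h_{(p:\ta)\times\tb}(M)&=\pair{h_\ta(\fst\,M)}{h_\tb(\snd\,M)},\\
h_{X(t)}(M)&=h_X(M), & h_{(e:E)\to\tb}(M)&=\lambda e.h_\tb(M\,e),\\
h_{[\Xi]\ta}(M)&=h_\ta(M), & h_{\Path_{x.\ta}(t_0,t_1)}(M)&=h_{\Lin_x\ta}(M)=\dl x h_\ta(M@x).
\end{align*}
The action depends only on the shape of $\ta$, and ignores the programs inside it. We often write $hM$ for $h_\ta(M)$.

We now say which declarations are well formed. A boundary or index term may be any program that is well typed in all algebras for the earlier entries and commutes with their homomorphisms. Lemma~\ref{lem:rules} gives ordinary typing rules that ensure this.

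\begin{definition}\label{def:judg}
Fix a cubical type system. The judgments below are defined together with algebras, their equality, and their homomorphisms (Definition~\ref{def:alg}), by induction on the number of entries.

Let $S$ be a well-formed list of entries over $\Psi$. A \emph{context} $\Theta$ is a list of variables with argument types, each well formed in the preceding ones. An \emph{instance} $(A,\theta)$ of $\Theta$ consists of a substitution $\psi$, an $S\psi$-algebra $A$, and closed terms $\theta$ inhabiting the successive interpretations of $\Theta\psi$. Two instances with the same $\psi$ are \emph{equal} when their algebras are equal and their terms are related. We suppress $\psi$.
\begin{enumerate}[label=\textbf{\Alph*.}]
\item For well-formed $\ta$, the judgment $\Theta\vdash t\equiv t':\ta$ holds when
\begin{itemize}[leftmargin=3em]
\item[(T1)] $t^A[\theta]\sim t'^{A'}[\theta']\in\ta[\theta]^A$ for all equal instances $(A,\theta)$ and $(A',\theta')$;
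\item[(T2)] $h_\ta(t^A[\theta])\sim t^B[h\theta]\in\ta[h\theta]^B$ for all instances $(A,\theta)$ and homomorphisms $h:A\to B$.
\end{itemize}
\item The judgment $\Theta\vdash\ta\equiv\ta'$ requires the same outermost form and equal components. For external types, this means that $E^A[\theta]\doteq E'^{A'}[\theta']$ and $E^A[\theta]\doteq E^B[h\theta]$ as Kan types, with the quantifiers of (T1) and (T2). For sorts, $X(t)\equiv X(t')$ means $\Theta\vdash t\equiv t':\Delta_X$. In the other cases the components are compared under the evident binders. Path endpoints are compared in $\ta\sub0x$ and $\ta\sub1x$, and constraint lists must be identical.
\item The judgment $S\equiv S'$ compares declarations in order, each relative to the preceding entries. Sorts must both be unindexed or have $\cdot\vdash\Delta\equiv\Delta'$. Constructors must have the same $\vec x$, the same target $X$, and the same admissible $\Xi$, whose names are among $\vec x$. Over $(\Psi,\vec x)$ they must satisfy
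\[
\cdot\vdash\ta\equiv\ta',\qquad p{:}\ta\vdash t\equiv t':\Delta_X,\qquad p{:}\ta\vdash b\equiv b':[\Xi]X(t).
\]
\end{enumerate}
An expression is well formed when it is equal to itself. A \emph{signature} is a well-formed declaration list, and a well-formed list of entries is a prefix of the entries of a signature.
\end{definition}

\section{Algebras}\label{sec:alg}

\begin{definition}\label{def:alg}
All conditions in this definition are imposed at every aspect. A structure $A$ is an \emph{algebra} when
\begin{enumerate}
\item each $X^A$ is a family of carriers over $\Delta_X^A$, and is empty at indices outside $\Delta_X^A$;
\item for each head $\omega$ and $P\sim P'\in\ta_\omega^A$, we have $\omega^A(P)\sim\omega^A(P')\in X_\omega^A[t_\omega^A[P]]$, and $\omega^A(P)\sim b_\omega^A[P]$ if $\Xi_\omega$ is met.
\end{enumerate}
Algebras $A,A'$ are \emph{equal} when they have the same relations and $\omega^A(P)\sim\omega^{A'}(P)$ for all $\omega$ and $P\in\ta^A_\omega$. A map $h$ is a \emph{homomorphism} $A\to B$ when
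\begin{enumerate}
\item $M\sim M'\in X^A[D]$ implies $hM\sim hM'\in X^B[hD]$;
\item $h(\omega^A(P))\sim\omega^B(hP)$ for all $\omega$ and $P\in\ta^A_\omega$.
\end{enumerate}
Homomorphisms $h,k$ are \emph{equal} when $hM\sim kM\in X^B[hD]$ for all $M\in X^A[D]$.
\end{definition}

The next two lemmas are proved together, by induction on the number of entries. Parts (a) and (b) of Lemma~\ref{lem:rules}, for the entries up to $X$, show that the arity of $\fc_X$ is well formed.

\begin{lemma}[Functoriality]\label{lem:fun}
Let $\Theta\vdash\ta\equiv\ta'$.
\begin{enumerate}[label=(\alph*)]
\item For equal instances, $\ta[\theta]^A$ and $\ta'[\theta']^{A'}$ are the same carrier. It is unchanged if we alter the relations $X^A$ at indices outside $\Delta_X^A$.
\item For a homomorphism $h:A\to B$, the action $h_\ta$ takes related members of $\ta[\theta]^A$ to related members of $\ta[h\theta]^B$.
\item Identities and composites of homomorphisms are homomorphisms. Up to $\sim$, the action preserves identities, composites, and equality of homomorphisms.
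\item The judgments $\equiv$ are PERs and are stable under dimension substitution. Equal signatures have the same algebras and homomorphisms. A homomorphism remains one when its source or target is replaced by an equal algebra.
\item If $\sigma\subseteq\tau$ are cubical type systems, a judgment that holds in $\sigma$ holds in $\tau$, and the algebras and homomorphisms of its signature are the same in both.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a)--(c), use an inner induction on the total size of $\Theta$ and $\ta$, with Lemma~\ref{lem:formers}. External types have the required properties by definition.

For $X(t)$, (T1) shows that the indices consulted are related members of $\Delta_X^A$, which gives (a). A homomorphism sends $X^A[t^A[\theta]]$ into $X^B[h(t^A[\theta])]$, which is $X^B[t^B[h\theta]]$ by (T2). This gives (b).

For a pair $M$, apply the hypothesis to the second component at the instance $(\theta,\fst\,M)$. For functions, the domain is the same Kan type in $A$ and $B$, and $h(\theta,e)=(h\theta,e)$. For lines and paths, apply the hypothesis to the algebras weakened by $x$. The endpoints are handled by (T1) and by $h(M@\varepsilon)\sim h(t_\varepsilon^A[\theta])\sim t_\varepsilon^B[h\theta]$. For $[\Xi]\ta$, apply it wherever $\Xi$ is met. In each case the equations of (c) follow from $\beta$ and $\eta$. Applied to $\Delta_X$ and $\ta_\omega$, these equations show that identities and composites satisfy the homomorphism conditions for the next entry.

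In (d), stability holds because instances range over all aspects. By (a), (T1) is symmetric and transitive. By (T1) and (b), (T2) passes from $t$ to $t'$. External types are treated in the same way. The conditions that an entry adds to Definition~\ref{def:alg} involve only interpretations of its arity or index type in the earlier entries, and these are invariant by (a) and (T1).

For (e), equal Kan types of $\sigma$ are equal Kan types of $\tau$ with the same members, by condition (1) on type systems. By induction, the quantifiers in Definition~\ref{def:judg} therefore have the same ranges in both systems.
\end{proof}

\begin{lemma}[Rules for schematic programs]\label{lem:rules}
The judgments are closed under the following rules and their congruence forms.
\begin{enumerate}[label=(\alph*)]
\item Variables, weakening, exchange, conversion, and substitution.
\item The rules of Lemma~\ref{lem:formers}. Where $\Xi$ is met, $[\Xi]\ta$ and $\ta$ have the same terms.
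\item If $m:\ta_\omega$, then $\omega(m):X_\omega(t_\omega[m])$, and $\omega(m)\equiv b_\omega[m]$ when $\Xi_\omega$ is met.
\item Ordinary Kan types and their members, in an ordinary context $\Gamma$ of Kan types, are external types and terms. A judgment in context $(\Gamma,\Theta)$ holds if it holds in $\Theta$ for all aspects and equal closed instances of $\Gamma$.
\item If $n:\kw{nat}$, $u:\ta$, and $e{:}\kw{nat},p{:}\ta\vdash v:\ta$, then $\kw{natrec}(n;u,e.p.v):\ta$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a), only substitution needs comment. If $\Theta\vdash m:\ta$, then $(\theta,m^A[\theta])$ is an instance of $(\Theta,p{:}\ta)$. By (T2), its image under $h$ is equal to $(h\theta,m^B[h\theta])$.

In (b), (T1) is Lemma~\ref{lem:formers}, and (T2) follows by unfolding the action. For example, $h_\tb(f^A\,m^A)\sim(hf^A)\,m^A\sim f^B\,m^B$, since $m$ has external type. For a system, use (T2) of a branch whose list is met.

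In (c), (T1) follows from the algebra laws and equality of algebras. For (T2), we have $h(\omega^A(m^A))\sim\omega^B(hm^A)\sim\omega^B(m^B)$. Part (d) holds because maps act as the identity on $\Gamma$.

For (e), put $u_0=u$ and $u_{k+1}=v[\bar k/e,u_k/p]$. These are well formed by (a). Every member of the strict type $\kw{nat}$ equals a numeral $\bar k$. Its aspects then all evaluate to zero, or all evaluate to successors of terms equal to $\overline{k-1}$. By induction on $k$ and (Exp), the recursor applied to it is related to $u_k^A[\theta]$. By (T1) and (T2) for $n$, the same $k$ occurs on both sides of each required equation. So both conditions reduce to those for $u_k$.
\end{proof}

\section{Inductive-inductive types}\label{sec:ind}

Fix a signature $S$ over $\Psi$. The program $\con_\omega(P;\Xi\on N)$ steps to $N$ if $\Xi$ is met, and is a value otherwise. The \emph{standard clauses} of $S$ are defined by recursion on entries:
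\[
\omega^S(P)=\con_\omega(P;\Xi_\omega\on b_\omega^S[P]).
\]

\begin{definition}
An algebra $G$ is a \emph{term algebra} if, at every aspect, $\omega^G(P)\sim\con_\omega(P;\Xi_\omega\on N)$ whenever $P\in\ta_\omega^G$ and $N\sim b_\omega^G[P]\in[\Xi_\omega]X^G_\omega[t^G_\omega[P]]$.
\end{definition}

This property is invariant under equality of signatures and of algebras. Every term algebra is equal to one with the standard clauses. To see this, replace its clauses in order, taking $N=b_\omega^S[P]$ and using (T1).

\begin{definition}
The structure $I=I(S)$ has the standard clauses and the least relations closed under the following rules, at every aspect.
\begin{itemize}[leftmargin=4.5em]
\item[(Per)] Each $X^I_\psi[D]$ is symmetric and transitive.
\item[(Exp)] Each $X^I[D]$ satisfies (Exp).
\item[(Conv)] If $D\sim D'\in\Delta_X^I$ and $M\sim M'\in X^I[D]$, then $M\sim M'\in X^I[D']$.
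\item[(Con)] Suppose $P\sim P'\in\ta_\omega^I$, and both $N$ and $N'$ are related to $b_\omega^S[P]$ in $[\Xi_\omega]X_\omega^I[t_\omega^S[P]]$. Then
\[\con_\omega(P;\Xi_\omega\on N)\sim\con_\omega(P';\Xi_\omega\on N')\in X_\omega^I[t^S_\omega[P]].\]
\end{itemize}
\end{definition}

The indices here are arbitrary closed terms, and the premises are monotone in the relations. So the least relations exist before we know anything about equality of indices.

\begin{lemma}[Stability]\label{lem:stab}
The relations $X^I[D]$ are stable, and $I(S)\psi=I(S\psi)$.
\end{lemma}
\begin{proof}
Let $Q\subseteq I$ consist of the pairs all of whose aspects lie in $I$, at the corresponding aspects of the index. Each $\ta^Q$ is stable and contained in $\ta^I$. If the premises of a rule hold in $Q$, then all their aspects hold in $I$, and hence so do all aspects of the conclusion. Thus $Q$ is closed under the rules, and $Q=I$.

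The relations of $I(S)\psi$ are closed under the rules for $S\psi$, so $I(S\psi)\subseteq I(S)\psi$. For the converse, define $R_\psi=I(S\psi)_\id$. The inclusion just proved, applied to $S\psi$, gives $R\psi\subseteq I(S\psi)$. A rule with conclusion at $\psi$ is a rule for $S\psi$, and its premises consult only $R\psi$. Hence $R$ is closed under the rules, and $I(S)_\psi=I(S\psi)_\id$. Since this holds for all signatures and substitutions, $I(S)_{\psi\psi'}=I(S\psi\psi')_\id=I(S\psi)_{\psi'}$.
\end{proof}

\begin{lemma}\label{lem:least}
$I(S)$ is a term algebra, and its relations are contained in those of every term algebra. Consequently $I(S)$ and $I(S')$ are equal algebras when $S\equiv S'$, and $I(S)$ is unchanged when the type system is enlarged.
\end{lemma}
\begin{proof}
Let $G$ be a term algebra, taken with the standard clauses. It satisfies (Per), (Exp) and (Conv), because its relations are families of carriers and are empty elsewhere. Under the premises of (Con), (T1) gives $N'\sim b_\omega^S[P']$ wherever $\Xi_\omega$ is met. So the two terms in the conclusion are related to $\omega^G(P)$ and $\omega^G(P')$, and hence to each other. Thus $I\subseteq G$.

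We next build a term algebra $I^\circ\subseteq I$ by induction on entries. At a sort $X$, keep the relations of $I$ at indices in $\Delta_X^{I^\circ}$ and make the others empty. By Lemma~\ref{lem:fun}(a), well-formed argument types over the entries already treated have the same interpretation in $I$ and $I^\circ$. Stability, (Per), (Exp) and (Conv) therefore make $X^{I^\circ}$ a family of carriers.

At an operation, let $P\sim P'\in\ta_\omega^I$. By (T1) for the earlier entries, the index $t_\omega^S[P]$ is well typed, and $b_\omega^S[P]\sim b_\omega^S[P']$ wherever $\Xi_\omega$ is met. So (Con) gives $\omega^S(P)\sim\omega^S(P')$ and the term algebra condition. If $\Xi_\omega$ is met, every aspect of $\omega^S(P)$ steps to that of $b_\omega^S[P]$, and (Exp) gives the boundary law.

The first paragraph now gives $I\subseteq I^\circ$, so $I=I^\circ$. The consequences follow from Lemma~\ref{lem:fun}(d,e).
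\end{proof}

\begin{lemma}[Values]\label{lem:val}
If $M\sim M'\in X^I[D]$, then $M\Downarrow\con_\omega(P;\Xi_\omega\on N)$ and $M'\Downarrow\con_\omega(P';\Xi_\omega\on N')$, where $X_\omega=X$, $P\sim P'\in\ta_\omega^I$, and $t_\omega^S[P]\sim D$. Both values, and also $\omega^S(P)$, are related to $M$.
\end{lemma}
\begin{proof}
Let $Q\subseteq I$ consist, at each aspect, of the pairs with this property. We check that $Q$ is closed under the rules, using $\ta^Q\subseteq\ta^I$. For (Per), use determinacy of evaluation, (T1), and the fact that $\ta_\omega^I$ is a PER. For (Conv), use transitivity in $\Delta_X^I$. For (Exp), the premise at the identity substitution gives $M\steps^*M''$ with $(M'',M')$ in $Q$. Then $M$ has the value of $M''$, and $M\sim M'\sim M''$ in $I$.

For (Con), the claim is immediate if $\Xi_\omega$ is not met. Otherwise the two terms step to $N$ and $N'$, and are related to them in $I$ by (Exp). The premises and the case (Per) show that $(N,N')$ is in $Q$.
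\end{proof}

For a clause list $\cO$, the program $h(M)=\rec_{S,\cO}(M)$ first evaluates $M$. On a value $\con_\omega(P;\Xi\on N)$ it steps to $\omega^{\cO}(h_{\ta_\omega}(P))$. We regard $h$ as a map, with the same program at every sort.

\begin{theorem}[Initiality]\label{thm:init}
For every algebra $B$, the map $\rec_{S,\cO_B}$ is a homomorphism $I\to B$. Any two homomorphisms $I\to B$ are equal.
\end{theorem}
\begin{proof}
Let $h=\rec_{S,\cO_B}$. By induction on entries we build a term algebra $G$, with the standard clauses, such that $h:G\to B$ is a homomorphism.

At a sort $X$, for $D\in\Delta_X^G$, we have $hD\in\Delta_X^B$ by Lemma~\ref{lem:fun}(b). Define, at every aspect,
\[
M\sim M'\in X^G[D]\quad\text{iff}\quad hM\sim hM'\in X^B[hD].
\]
This is a stable PER and respects equality of $D$. It satisfies (Exp), because $M\steps^*M''$ implies $hM\steps^*hM''$.

At an operation, let $P\in\ta_\omega^G$, and let $N\sim b_\omega^G[P]$ wherever $\Xi_\omega$ is met. Put $K=\omega^B(hP)$. By (T2) for $t_\omega$, this is a member of $X_\omega^B[h(t_\omega^G[P])]$. We claim that
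\[
h(\con_\omega(P;\Xi_\omega\on N))\sim K. \tag{$*$}
\]
At an aspect where $\Xi_\omega$ is not met, the left side steps to $K$. Where it is met, the left side steps to $hN$, and
\[
hN\sim h(b_\omega^G[P])\sim b_\omega^B[hP]\sim K
\]
by the definition of $G$, (T2) for $b_\omega$, and the boundary law of $B$. So (Exp) proves $(*)$. Taking $N=b_\omega^G[P]$ gives the homomorphism law. Related $P$ give related $K$. By the definition of $X_\omega^G$, the two displays therefore also give the algebra laws and the term algebra condition.

Now $I\subseteq G$ by Lemma~\ref{lem:least}. The clauses are the same, so $\ta^I\subseteq\ta^G$ for all $\ta$, and $h$ restricts to a homomorphism on $I$.

For uniqueness, let $h,k:I\to B$ be homomorphisms. By induction on entries we build a term algebra $G\subseteq I$, with the standard clauses, on which they are equal. At a sort, for $D\in\Delta_X^G$, we have $hD\sim kD$ by Lemma~\ref{lem:fun}(c). Let $X^G[D]$ be the restriction of $X^I[D]$ to those $M$ with $hM\sim kM$. This condition is closed under substitution and under $\sim$, so we obtain a family of carriers. At an operation, for $P\in\ta_\omega^G$,
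\[
h(\omega^S(P))\sim\omega^B(hP)\sim\omega^B(kP)\sim k(\omega^S(P)).
\]
Thus $\omega^S(P)$ lies in $G$, and the remaining laws are inherited from $I$. By Lemma~\ref{lem:least}, $G=I$.
\end{proof}

We now name these relations. The term $\ind_S^X(D)$ is always a value. For a cubical type system $\sigma$, let $\Ind(\sigma)$ consist of the tuples
\[
\bigl(\Psi,\ \ind_S^X(D),\ \ind_{S'}^X(D'),\ \Vl(X^{I(S)}[D])_\id\bigr)
\]
such that $S\equiv S'$ over $\Psi$ in $\sigma$ and $D\sim D'\in\Delta_X^{I(S)}$.

\begin{proposition}\label{prop:cts}
There is a cubical type system $\tau$, with the type formers and universes of Part~III, such that $\Ind(\tau)\subseteq\tau$. The system $\tau_j\subseteq\tau$ of members of $\UK j$ also satisfies $\Ind(\tau_j)\subseteq\tau_j$.
\end{proposition}
\begin{proof}
For a cubical type system $\sigma$, the set $\Ind(\sigma)$ satisfies conditions (1)--(3) by Lemmas~\ref{lem:fun} and~\ref{lem:least}. It satisfies (4) by Lemma~\ref{lem:stab}, since every aspect of one of its names is again such a name. By Lemmas~\ref{lem:fun}(e) and~\ref{lem:least}, $\Ind$ is monotone on cubical type systems.

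Part~III, Section~3, builds a Kan system and a pretype system at each level. Each is the least fixed point of a monotone operator $\mathcal F$ with one clause per type former, where the universe clauses refer to the lower levels. We replace each fixed point by the limit of the iteration
\[
\sigma_{\beta+1}=\mathcal F(\sigma_\beta)\cup\Ind(\sigma_\beta),
\]
taking unions at limit ordinals. For a Kan system we start from the empty system. For a pretype system we start from the Kan system of the same level.

By transfinite induction, this is an increasing sequence of cubical type systems. Unions of chains preserve the four conditions. At a successor, different clauses produce names with different outermost operators, so the conditions can be checked one clause at a time. We have checked the new clause, and the old ones are checked as in Part~III. Conditions (1)--(3) for a compound type follow from those for its components in $\sigma_\beta$. Condition (4) holds because each aspect is produced by the same clause or reduces to an aspect of a component.

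The sequence stabilizes, since all tuples lie in one set. By monotonicity each level is contained in the higher ones. Let $\tau$ be the pretype system at the top level.
\end{proof}

From now on we work in $\tau$. By Lemmas~\ref{lem:val} and~\ref{lem:eval}, $\ind_S^X(D)$ is a pretype whose exact equality is $X^I[D]$. Hence, for proper $\ta$, the carrier $\ta^I$ is exact equality in the ordinary type obtained by writing $\ind_S^X$ for each $X$.

\begin{theorem}[Canonicity]\label{thm:can}
Let $M\doteq M'\in\ind_S^X(D)$ over $\Psi$.
\begin{enumerate}
\item The terms $M,M'$ evaluate to values with the same head and equal arguments, and are exactly equal to these values.
\item If $\Psi$ is empty and $X$ is unindexed, the head is a constructor with empty boundary.
\item If $\Psi$ is empty, $M$ is exactly equal to the result of applying finitely many well-typed formal coercions to a constructor term with empty boundary.
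\end{enumerate}
\end{theorem}
\begin{proof}
The first part is Lemma~\ref{lem:val}. Over the empty context every valid list is met. So the head of a value is a constructor with empty boundary or a formal coercion. An unindexed sort has no formal coercions, which proves the second part.

For the third, let $Q\subseteq I$ impose the stated property over the empty context and nothing elsewhere. The property respects $\sim$, so only (Con) needs checking. If $\Xi_\omega$ is met, use the premise for $N$. If $\omega$ is a constructor with empty boundary, there is nothing to prove. Otherwise $\omega$ is a formal coercion from $r$ to $r'$. The premise in $\ta_\omega^Q$ then gives $P\Downarrow\pair LU$ and $U\Downarrow\dl zN_0$, with $N_0\sub rz$ in $Q$ at the index $L@r$. So $N_0\sub rz$ equals a term $K$ of the stated form. Since $P\sim\pair L{\dl zK}$ in $\ta_\omega^I$, the conclusion has that form as well.
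\end{proof}

\section{Typing rules}\label{sec:rules}

\subsection{Introduction}

The introduction rules and boundary equations are the algebra laws of $I(S)$. Equal signatures give equal constructors by Lemma~\ref{lem:least}.

\subsection{Composition}

Homogeneous composition is formal composition along a constant line of indices:
\begin{equation}\label{eq:hcom}
\hcom^{r\too r'}_{\ind_S^X(D)}(M;\overrightarrow{\xi_i\on y.N_i})\steps
(\fc_X^{r\too r';\vec\xi})^S\bigl(\pair{\dl yD}{\dl y[\overrightarrow{\xi_i\on N_i}\mid y=r\on M]}\bigr).
\end{equation}

\begin{lemma}\label{lem:hcom}
Conditions K1--K3 hold for equal pretypes $\ind_S^X(D)$ and $\ind_{S'}^X(D')$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:formers}, the hypotheses on the cap and tubes put the displayed pair in the argument carrier of $\fc_X$, and equal data give related pairs. The algebra laws and the equality of $I(S)$ with $I(S')$ give K1--K3 for the reduct. The step commutes with substitution, so (Exp) applies.
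\end{proof}

\subsection{Coercion}

Let $S$ be a signature over $(\Psi,w)$, let $s$ be a dimension over $\Psi$, and let $B$ be an $S\sub sw$-algebra. We define a structure $C$ for $S$, the \emph{extension} of $B$, by recursion on declarations. Along with it we define programs $\sol_{w.\ta}^{r\too r'}(\Xi;w.N)$ for proper $\ta$ over the declarations already treated.

In these programs $w$ is bound in $\ta$, in $N$, and in the clauses of $C$ used to interpret $\ta$. It does not occur in $r,r',\Xi$ or in $B$. Below, $y$ is fresh. Having defined a term $K^y$, we write $K^q$ for the capture-avoiding substitution of $q$ for $y$, also when $q=w$. The definition is by recursion on the shape of $\ta$:
\begin{align*}
\sol^{r\too r'}_{w.E}(\Xi;w.N)&=\comp^{r\too r'}_{w.E^C}(\Xi;w.N),\\
\sol^{r\too r'}_{w.X(t)}(\Xi;w.N)&=(\fc_X^{r\too r';\Xi})^B\bigl(\pair{\dl w\kappa_X^w(t^C)}{\dl wN}\bigr),\\
\sol^{r\too r'}_{w.(p:\ta)\times\tb}(\Xi;w.N)&=\pair{F^{r'}}{\sol^{r\too r'}_{w.\tb[F^w/p]}(\Xi;w.\snd\,N)},\\
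\sol^{r\too r'}_{w.(e:E)\to\tb}(\Xi;w.N)&=\lambda e.\,\sol^{r\too r'}_{w.\tb[e^w/e]}(\Xi;w.N\,e^w),\\
\sol^{r\too r'}_{w.\Path_{x.\ta}(t_0,t_1)}(\Xi;w.N)&=\dl x\,\sol^{r\too r'}_{w.\ta}((\Xi,x=0,x=1);w.N^+),
\end{align*}
where
\begin{align*}
\kappa_X^y(d)&=\sol^{y\too s}_{w.\Delta_X}(\cdot;w.d), & F^y&=\sol^{r\too y}_{w.\ta}(\Xi;w.\fst\,N),\\
e^y&=\coe^{r'\too y}_{w.E^C}(e), & N^+&=[x=0\on t_0^C\mid x=1\on t_1^C\mid(w=r,\Xi)\on N@x].
\end{align*}
Substitution for the variable $d$ also avoids capture. There is one exception: if $X$ is unindexed and $\Xi$ is empty, the result for $X(t)$ is $N\sub rw$. The equations for pairs, functions and paths are the standard Cartesian ones \cite{III,abcfhl}.

A sort of $C$ is obtained by coercing the index to $s$. Every substitution into $(\Psi,w)$ has the form $(\psi,q/w)$. For a well-typed index $D$ at that aspect we put
\begin{equation}\label{eq:sort}
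X^C_{(\psi,q/w)}[D]=X^B_\psi[(\kappa_X\psi)^q(D)],
\end{equation}
and at other indices the relation is empty. The clause for formal composition is
\begin{equation}\label{eq:fc}
(\fc_X^{r\too r';\Xi})^C(p)=(\fc_X^{r\too r';\Xi})^B\bigl(\pair{\dl z\kappa_X^w(\fst(p)@z)}{\snd(p)}\bigr).
\end{equation}
For a constructor $c^{\vec x}:(p{:}\ta)\to X(t)[\Xi\on b]$, put $p^q=\sol^{y\too q}_{w.\ta}(\cdot;w.p)$. Its clause, written at $w=y$, is
\begin{equation}\label{eq:con}
(c^{\vec x})^{C\sub yw}(p)=\sol^{s\too y}_{w.X(t[p^w/p])}\bigl(\Xi;w.[w=s\on(c^{\vec x})^B(p^s)\mid\Xi\on b^C[p^w/p]]\bigr).
\end{equation}
All these programs are computed from the syntax of $S$ and $\cO_B$ by a finite recursion. The recursion never tests an equation between dimensions, so it commutes with substitution for $\Psi$.

\begin{theorem}[Extension of algebras]\label{thm:ext}\leavevmode
\begin{enumerate}[label=(\roman*)]
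\item $C$ is an $S$-algebra, and $C\sub sw$ is equal to $B$.
\item Let $\ta$ be proper and well formed in $\Theta$, and let $(C,\theta)$ be an instance over $(\Psi,w)$. Then $\sol_{w.\ta[\theta]}$ solves every problem in $\ta[\theta]^C$.
\item Equal $S$ and $B$ give equal algebras $C$. If $\ta$, $\theta$ and $N$ are also replaced by equals, the solutions are related.
\end{enumerate}
\end{theorem}
\begin{proof}
We use induction on declarations, for all $\Psi,S,s,B$ at once. The construction commutes with substitution, so a statement at an aspect $\psi$ of $\Psi$ follows from the statement for the substituted data. Each typing rule used below has a congruence form. Applying those forms to two sets of equal data proves (iii) along with (i) and (ii).

\emph{Solutions.} Suppose (i) holds for a prefix, and the whole theorem holds for shorter prefixes. We prove (ii) for this prefix by induction on the shape of $\ta$.
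\begin{itemize}
\item For an external type, $E^C[\theta]$ is Kan over $(\Psi,w)$ because $C$ is an algebra. So $\comp$ solves the problem.
\item For $X(t)$, put $D=t^C[\theta]$, which lies in $\Delta_X^C$ by (T1). Apply the theorem to the declarations before $X$. It shows that $\kappa_X^w(D)$ is a line in $\Delta_X^C\sub sw$, which is the index carrier of $X^B$. By \eqref{eq:sort}, the problem is a problem in $X^B[\kappa_X^w(D)]$. As $B$ does not depend on $w$, its formal composition solves it. If $X$ is unindexed, this carrier is itself independent of $w$, so $N\sub rw$ is a solution for empty $\Xi$.
\item For a pair type, the hypothesis over $(\Psi,y)$ gives $F^w\in\ta[\theta]^C$, with $F^w\sim\fst\,N$ wherever $(w=r,\Xi)$ is met. So $(\theta,F^w)$ is an instance, and $\snd\,N$ is a problem in $\tb[\theta,F^w]^C$. Solve it by the hypothesis, and use $\eta$ for the boundary.
\item For a function type, pass to an aspect of $\Psi$ and take $e\in E^C[\theta]\sub{r'}w$. Then $(\theta,e^w)$ is an instance, $N\,e^w$ is a problem in $\tb[\theta,e^w]^C$, and $e^{r'}\doteq e$. The hypothesis, including (iii) for equal $e$, gives a function of the required type. Its boundary is correct by $\eta$.
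\item For a path type, the branches of $N^+$ agree by the endpoint equations for $N$, and the enlarged list is valid. The solution over $(\Psi,x)$ has the required endpoints. It equals $N\sub{r'}w@x$ wherever $(r'=r,\Xi)$ is met.
\end{itemize}

Now suppose the theorem holds for a prefix. We prove (i) with one more declaration. It suffices to work at an aspect $\sub qw$ with $q$ over $\Psi$.

\emph{Sorts.} By (ii) and (iii) for $\Delta_X$, the program $\kappa_X^q$ takes related members of $\Delta_X^C\sub qw$ to related indices of $X^B$. So \eqref{eq:sort} is a family of carriers. By the same equation, the pair on the right of \eqref{eq:fc} is a well-typed argument, and the laws for $\fc_X$ in $C$ are its laws in $B$. When $q=s$ we have $\kappa_X^s(D)\sim D$. The relations are then those of $B$, and the two operations are related by $\eta$.

\emph{Constructors.} Take a head $\omega=c^{\vec r}$ and $P\in\ta_\omega^C\sub qw$. Let $P^w$ be the line $p^w$ with $q$ for $y$ and $P$ for $p$. By (ii), $P^w\in\ta_\omega^C$ and $P^q\sim P$. By (i) for the prefix, $P^s$ is an argument for $\omega^B$. Applying (T1) to the equal algebras $C\sub sw$ and $B$ on the prefix gives
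\[
\omega^B(P^s)\in X^C[t_\omega^C[P^w]]\sub sw,\qquad
\omega^B(P^s)\sim b_\omega^C[P^w]\sub sw\ \text{ wherever $\Xi_\omega$ is met.}
\]
So the system in \eqref{eq:con} is a problem in $X^C[t_\omega^C[P^w]]$. By (ii), its solution $\omega^C(P)$ lies at the index $t_\omega^C[P^w]\sub qw$, and equals $b_\omega^C[P^w]\sub qw$ wherever $\Xi_\omega$ is met. Since $P^q\sim P$, these are the required index and boundary. Related $P$ give related results by (iii). Finally, if $q=s$, the solution is related to $\omega^B(P^s)$, and hence to $\omega^B(P)$.
\end{proof}

To coerce in $\ind_S^X(D)$ from $r$ to $s$, take $B=I(S\sub sw)$, let $C$ be its extension, and put $h=\rec_{S,\cO_C}$. The reduction is
\begin{equation}\label{eq:coe}
\coe^{r\too s}_{w.\ind_S^X(D)}(M)\steps\sol^{r\too s}_{w.X(h_{\Delta_X}(D))}(\cdot;w.h(M)).
\end{equation}
The right side uses only the clauses of $B$ and $C$, so it is computed from the syntax of the left side.

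\begin{theorem}\label{thm:kan}
If $S\equiv S'$ and $D\sim D'\in\Delta_X^{I(S)}$, then $\ind_S^X(D)$ and $\ind_{S'}^X(D')$ are equal Kan types.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:hcom}, only K4 and K5 remain. By Lemma~\ref{lem:stab} we may assume that $S$ is over $(\Psi,w)$ and that $M\in X^I[D]\sub rw$, where $I=I(S)$. The same lemma gives $B=I\sub sw$.

By Theorem~\ref{thm:ext}(i), $C$ is an algebra. So $h:I\to C$ is a homomorphism by Theorem~\ref{thm:init}, and $hM\in[w=r]X^C[hD]$. By Theorem~\ref{thm:ext}(ii), the reduct $K$ in \eqref{eq:coe} satisfies
\[
K\in X^C[hD]\sub sw,\qquad K\sim(hM)\sub sw\ \text{ if }r=s.
\]
Now $h\sub sw$ is a homomorphism from $B$ to $C\sub sw$, which is equal to $B$. By uniqueness in Theorem~\ref{thm:init}, it is equal to the identity. By Lemma~\ref{lem:fun}(c), it then acts as the identity on indices as well. Therefore
\[
X^C[hD]\sub sw=X^B[D\sub sw]=X^I[D]\sub sw,
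\]
and $K\sim M$ when $r=s$.

Finally, let $M\sim M'$, and form $B',C',h',K'$ from the primed data. The algebras $B,B'$ are equal by Lemma~\ref{lem:least}, and so $C,C'$ are equal by Theorem~\ref{thm:ext}(iii). Thus $h$ and $h'$ are both homomorphisms $I\to C$, and are equal. Theorem~\ref{thm:ext}(iii) gives $K\sim K'$. The step \eqref{eq:coe} commutes with substitution, so (Exp) proves K4 and K5.
\end{proof}

It follows by induction on the iteration in Proposition~\ref{prop:cts} that all members of $\UK j$ are Kan. The new clause is covered by Theorem~\ref{thm:kan}, and Part~III shows that each old Kan type former preserves Kan types. Its proofs of the universe rules and of univalence therefore apply to $\tau$.

\subsection{Elimination}

We state the eliminator with each recursive argument paired with the result of its recursive call. The paired arguments form a structure $T$. Let $\pi$ be the map with $\pi_X(M)=\fst(M)$ at every sort.

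\begin{definition}
\emph{Elimination data} for $S$ are given one declaration at a time, together with $T$.
\begin{itemize}
\item For a sort $X$, we require a \emph{motive}: a family of Kan types $\cP_X[D,U]$ over $D\in\Delta_X^T$ and $U\in\ind_S^X(\pi D)$. The carrier $X^T[D]$ is exact equality in $(u{:}\ind_S^X(\pi D))\times\cP_X[D,u]$. Writing $F^z=(\fc_X^{r\too z;\Xi})^S(\pi p)$, we set
\[
(\fc_X^{r\too r';\Xi})^T(p)=\pair{F^{r'}}{\comp^{r\too r'}_{z.\cP_X[\fst(p)@z,\,F^z]}(\Xi;z.\snd(\snd(p)@z))}.
\]
\item For a constructor $c^{\vec x}:(p{:}\ta)\to X(t)[\Xi\on b]$, we require a \emph{method}: a term $\cR_c\in\cP_X[t^T,(c^{\vec x})^S(\pi p)]$ over $\vec x$ and $p\in\ta^T$, such that $\cR_c\doteq\snd(b^T)$ wherever $\Xi$ is met. We set $(c^{\vec x})^T(p)=\pair{(c^{\vec x})^S(\pi p)}{\cR_c}$.
\end{itemize}
\end{definition}

The following lemma, applied to the preceding declarations, shows that each requirement is well typed.

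\begin{lemma}
$T$ is an algebra, and $\pi:T\to I$ is a homomorphism.
\end{lemma}
\begin{proof}
Use induction on entries. The conditions for a sort are immediate. For $\fc_X$, the laws of $I$ give $F^z\in\ind_S^X(\pi(\fst(p)@z))$, with $F^z\doteq\fst(\snd(p)@z)$ wherever $(z=r,\Xi)$ is met. So the argument of $\comp$ is a problem in the displayed Kan type. The resulting pair has the required type and, by $\eta$, the required boundary.

For a constructor, (T2) for $\pi$ shows that $(c^{\vec x})^S(\pi p)$ lies at the index $\pi(t^T)$, and equals $\fst(b^T)$ wherever $\Xi$ is met. The assumptions on $\cR_c$ give the same facts for the second component. In both cases $\pi$ preserves the operation by $\beta$.
\end{proof}

Let $k=\rec_{S,\cO_T}$, and define $\elim(M)=\snd(kM)$.

\begin{theorem}\label{thm:elim}
If $M\in\ind_S^X(D)$, then $\elim(M)\in\cP_X[kD,M]$ and $kM\doteq\pair M{\elim(M)}$. For each constructor head $\omega=c^{\vec r}$ and $P\in\ta_\omega^I$,
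\[
\elim(\omega^S(P))\doteq\cR_c\sub{\vec r}{\vec x}[kP/p].
\]
The eliminator respects equality of $M$, of signatures, and of elimination data.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:init}, $k:I\to T$ is a homomorphism and $\pi\circ k$ is equal to the identity. So $kM\in X^T[kD]$ and $\fst(kM)\doteq M$, which proves the first sentence. The computation rule is the second component of $k(\omega^S(P))\sim\omega^T(kP)$. Equal data give equal algebras $T$, and hence equal homomorphisms $k$.
\end{proof}

Proposition~\ref{prop:cts}, Lemma~\ref{lem:least}, and Theorems~\ref{thm:can}, \ref{thm:kan} and~\ref{thm:elim} together prove Theorem~\ref{thm:main}.

\section{Examples}

We name the components of a tuple instead of writing projections, and we write boundaries as systems. The signatures below, and the one in the introduction, are well formed by Lemma~\ref{lem:rules}.

\subsection{Indexed cubical inductive types}

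An instance of the schema of Part~IV becomes a signature with one sort. Its index context becomes an external pair type, and the arguments of each constructor are collected into a tuple. The boundary term $\kw{fhcom}$ is translated as in \eqref{eq:hcom}. The boundary term $\kw{fcoe}^{r\too r'}_{z.D}(m)$ becomes $\fc_X^{r\too r';\cdot}(\pair{\dl zD}{\dl zm})$, or just $m$ if the index context is empty.

Each boundary typing rule of Part~IV is then an instance of Lemma~\ref{lem:rules}(a)--(d). Part (e) covers the extension by natural number recursion in its Section~7.7. In particular, we recover truncations, localizations, and the identity type $\kw{Id}$ with its exact computation rule.

\subsection{Cauchy reals}

Following \cite[\S11.3]{book}, declare $\mathbb R:\sort$ and a sort indexed by $\mathbb Q_+\times\mathbb R\times\mathbb R$, written $u\approx_\epsilon v$. Abbreviate
\[
\kw{Approx}=(f{:}\mathbb Q_+\to\mathbb R)\times\bigl((\delta,\epsilon{:}\mathbb Q_+)\to f\delta\approx_{\delta+\epsilon}f\epsilon\bigr),
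\]
and write $f_\delta$ for $\fst(f)\,\delta$ when $f:\kw{Approx}$. The constructors are
\begin{align*}
\kw{rat}&:\mathbb Q\to\mathbb R,\qquad\kw{lim}:\kw{Approx}\to\mathbb R,\\
\kw{eq}^x&:(u,v{:}\mathbb R)\times((\epsilon{:}\mathbb Q_+)\to u\approx_\epsilon v)\to\mathbb R\;[x=0\on u\mid x=1\on v],\\
\kw{rr}&:(|q-q'|<\epsilon)\to\kw{rat}(q)\approx_\epsilon\kw{rat}(q'),\\
\kw{rl}&:(\delta<\epsilon)\times(\kw{rat}(q)\approx_{\epsilon-\delta}g_\delta)\to\kw{rat}(q)\approx_\epsilon\kw{lim}(g),\\
\kw{lr}&:(\delta<\epsilon)\times(f_\delta\approx_{\epsilon-\delta}\kw{rat}(q))\to\kw{lim}(f)\approx_\epsilon\kw{rat}(q),\\
\kw{ll}&:(\delta+\eta<\epsilon)\times(f_\delta\approx_{\epsilon-\delta-\eta}g_\eta)\to\kw{lim}(f)\approx_\epsilon\kw{lim}(g),\\
\kw{prop}^x&:(a,b:u\approx_\epsilon v)\to(u\approx_\epsilon v)\;[x=0\on a\mid x=1\on b].
\end{align*}
The free variables in each line are further arguments. Theorem~\ref{thm:main} gives $\mathbb R\in\UK0$. The motive for $\approx$ depends on the two reals and on the results of eliminating them, as the Book's induction principle requires. Every closed real without free dimension names evaluates to $\kw{rat}(q)$ or $\kw{lim}(f)$, with a well-typed argument.

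\subsection{Surreal numbers}

Following \cite[\S11.6]{book}, declare $\kw{No}:\sort$ and sorts $\le$ and $<$ indexed by $\kw{No}\times\kw{No}$. Abbreviate
\[
\kw{Cut}=(L,R{:}\UK j)\times(l{:}L\to\kw{No})\times(r{:}R\to\kw{No})\times\bigl((a{:}L)\to(b{:}R)\to l\,a<r\,b\bigr).
\]
The point constructors are $\kw{cut}:\kw{Cut}\to\kw{No}$ and, with further arguments $u,v:\kw{Cut}$,
\begin{align*}
\kw{le}&:\bigl((a{:}L_u)\to l_ua<\kw{cut}(v)\bigr)\times\bigl((b{:}R_v)\to\kw{cut}(u)<r_vb\bigr)\to\kw{cut}(u)\le\kw{cut}(v),\\
\kw{ltl}&:(a{:}L_v)\times(\kw{cut}(u)\le l_va)\to\kw{cut}(u)<\kw{cut}(v),\\
\kw{ltr}&:(b{:}R_u)\times(r_ub\le\kw{cut}(v))\to\kw{cut}(u)<\kw{cut}(v).
\end{align*}
We add a path between any $m,n:\kw{No}$ with $m\le n$ and $n\le m$, and a constructor like $\kw{prop}$ for each order. The result is a type in $\UK{j+1}$. Its closed members without free dimension names evaluate to cuts.

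\section{Relationship with HoTT}

The Book's rules for the last two examples differ from ours in two ways. First, they list recursive arguments separately from the results of recursive calls. One passes between the two forms by distributing pairs over pair, function and path types. These conversions are inverse up to exact equality, by $\beta$ and $\eta$.

Second, the Book's path constructors land in identity types. For a path $p$ from $u$ to $v$, put
\[
i^y=\coe^{0\too y}_{x.\kw{Id}(u,p@x)}(\kw{refl}(u)),
\]
and use $i^1$ as the corresponding identification. Given a Kan family $\cP$ and $a\in\cP[u]$, the term $\dl y\kw{transport}^{\cP}(i^y,a)$ is a path over $p$. It starts at $a$, because $i^0\doteq\kw{refl}(u)$, and ends at $\kw{transport}^{\cP}(i^1,a)$. By identity elimination, an identification of that endpoint with $b$ yields a path over $p$ from $a$ to $b$. This turns the Book's methods for path constructors into ours. In neither signature does a later declaration mention a path constructor, so no further comparison is needed. We obtain the Book's induction principles for the Cauchy reals and the surreals, with exact computation on point constructors.

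The theorem has some limits. It does not cover paths between sorts or inductive-recursive definitions. We have not given a general translation from signatures that use identity elimination in their boundaries. As in Part~IV, coercion inside a signature is formal coercion, which need not be exactly equal to $\coe$. Canonicity concerns terms without free term variables, and we make no claim about normalization of open terms.

\section{Related Work}

The closest work is Part~IV \cite{IV}, developed further in \cite{popl} and in Cavallo's thesis \cite{thesis}. These define one family at a time, over index types that already exist. We take from them constructors with boundaries, free composition and coercion, and the use of validity for zero-dimensional canonicity, which goes back to Part~III. In \eqref{eq:coe}, the programs $h$ and $\kappa$ play the roles of their $\kw{tcoe}$ and $\mathrm{mcoe}$, and \eqref{eq:con} generalizes their correction of indices and boundaries. The difference is that we perform this correction in an auxiliary algebra, where it needs no recursion on elements.

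Coquand, Huber and M\"ortberg \cite{chm} construct higher inductive types in cubical sets as strict initial algebras, and derive elimination through a total algebra, as we do. For pushouts, they obtain transport by giving the target an algebra structure for the source parameters and applying initiality. Our coercion builds on that idea. Theorem~\ref{thm:ext} supplies, for every signature, a whole line of such algebras with composition along it, which is what dependent sorts require.

Inductive-inductive definitions were axiomatized by Nordvall Forsberg and Setzer \cite{nfs}. Kaposi and Kov\'acs \cite{kk} give signatures and induction principles for higher inductive-inductive types, and leave the construction of initial algebras open. Our grammar is a cubical counterpart of theirs. Specifying boundaries by a naturality condition follows Lumsdaine and Shulman \cite{ls} and Altenkirch et al.\ \cite{acdkn}. The example in our introduction is an untruncated variant of one in \cite{acdkn}.

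For set-truncated signatures, Kaposi, Kov\'acs and Altenkirch \cite{kka} and Kov\'acs and Kaposi \cite{large} construct initial algebras from a syntax of signatures, assuming uniqueness of identity proofs. Hugunin \cite{hug} constructs inductive-inductive types in cubical type theory, without path constructors and with the simple elimination rules. Uemura \cite{uem} proves existence and a form of canonicity for higher inductive types in $(\infty,1)$-categories. His specifications correspond to those of \cite{kk} without infinitary parameters. His results hold up to equivalence and do not provide an operational semantics.

Cubical Agda \cite{agda} accepts higher inductive-inductive definitions, and Brough \cite{brough} uses it to develop the Book's reals. Swan \cite{swan} notes that these reals exist under countable choice, and suggests that the methods of \cite{chm} should construct them in cubical sets. We know of no earlier proof of Kan structure, universe closure and canonicity for a general schema of higher inductive-inductive types.

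\appendix
\part*{Appendix}

\section{Lemmas}\label{app:lem}

\begin{proof}[Proof of Lemma~\ref{lem:formers}]
In each of the first four constructions, $\alpha$ is a stable PER, and its members remain values under substitution. By Proposition~\ref{prop:tm}, $\Tm(\alpha)$ is a carrier containing $\alpha$, and its members are related to their values. This gives the introduction rules.

Let $F\in\Pi(R,Q)$ and $M\in R$, and write $F\psi\Downarrow\lambda a.N_\psi$. By the definition of $\Tm$, the value $\lambda a.N_\psi$ is $\alpha$-related to $(\lambda a.N_\id)\psi$. Hence
\[
(F\,M)\psi\steps^*N_\psi[M\psi/a]\sim(N_\id[M/a])\psi,
\]
and (Exp) in $Q[M]$ gives $F\,M\sim N_\id[M/a]$. The elimination, $\beta$ and $\eta$ rules follow. The same argument relates a projection to the corresponding component of the value, and a dimension application to the corresponding instance of its body. This gives the rules for pairs, lines and paths.

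The relation $[\Xi]R$ is a stable PER. A list that is met remains met under substitution, so (Exp) for $[\Xi]R$ follows from (Exp) for $R$ at those aspects. Wherever $\Xi_i$ is met, a system steps to some $N_j$ with $\Xi_j$ met, and $N_j$ is related to $N_i$ by hypothesis. So (Exp) relates the system to $N_i$, and the claims about systems follow.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:eval}]
Put $\alpha=\Vl(R)$. Suppose $M\sim M'\in R$. By stability and the hypothesis, the four values in the definition of $\Tm$ exist and are related to $M\psi_1\psi_2$. Thus $R\subseteq\Tm(\alpha)$, and in particular $\alpha$ is value-coherent.

Conversely, suppose $M\sim M'\in\Tm(\alpha)$, and write $M\psi\Downarrow V_\psi$. Then $V_\id\in R$, and $V_\id\psi$ evaluates to a value related to $V_\psi$. By the hypothesis, $R_\psi(V_\psi,V_\id\psi)$. So (Exp) gives $M\sim V_\id\in R$. The same holds for $M'$, and the values of $M$ and $M'$ are related.
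\end{proof}

\section{Operational semantics}\label{app:op}

The operation symbols called in schematic programs are bound by their signature. The tags on $\con$ and $\ind$ refer to positions in the signature. Inside a clause for $\fc_X$, a list variable may occur in the constraint list of a head, a system, $\con$ or $\comp$, and instantiation splices in the given list.

The new values are $\ind_S^X(D)$, and $\con_\omega(P;\Xi\on N)$ with $\Xi$ not met. The new steps are \eqref{eq:hcom}, \eqref{eq:coe}, and the following.
\begin{align*}
[\Xi_1\on N_1\mid\dots\mid\Xi_n\on N_n]&\steps N_i&&\text{$i$ least with $\Xi_i$ met}\\
\comp^{r\too r'}_{w.E}(\cdot;w.N)&\steps\coe^{r\too r'}_{w.E}(N\sub rw)\\
\comp^{r\too r'}_{w.E}(\vec\xi;w.N)&\steps\kw{com}^{r\too r'}_{w.E}(N\sub rw;\overrightarrow{\xi_i\on w.N})&&\text{$\vec\xi$ nonempty}\\
\con_\omega(P;\Xi\on N)&\steps N&&\text{$\Xi$ met}\\
\rec_{S,\cO}(M)&\steps\rec_{S,\cO}(M')&&M\steps M'\\
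\rec_{S,\cO}(\con_\omega(P;\Xi\on N))&\steps\omega^{\cO}\bigl((\rec_{S,\cO})_{\ta_\omega}(P)\bigr)&&\text{$\Xi$ not met}
\end{align*}
These rules are deterministic and introduce no free dimension names.

\begin{thebibliography}{99}
\bibitem{acdkn} T.~Altenkirch, P.~Capriotti, G.~Dijkstra, N.~Kraus, and F.~Nordvall Forsberg. Quotient inductive-inductive types. FoSSaCS, 2018. arXiv:1612.02346.
\bibitem{abcfhl} C.~Angiuli, G.~Brunerie, T.~Coquand, R.~Harper, K.-B.~Hou (Favonia), and D.~R.~Licata. Syntax and models of Cartesian cubical type theory. \emph{Math. Structures Comput. Sci.} 31(4), 2021.
\bibitem{III} C.~Angiuli, K.-B.~Hou (Favonia), and R.~Harper. Computational higher type theory III: Univalent universes and exact equality. arXiv:1712.01800, 2017.
\bibitem{brough} J.~Brough. Formalizing the real numbers in homotopy type theory with Cubical Agda. arXiv:2604.24782, 2026.
\bibitem{thesis} E.~Cavallo. \emph{Higher Inductive Types and Internal Parametricity for Cubical Type Theory}. PhD thesis, Carnegie Mellon University, 2021.
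\bibitem{IV} E.~Cavallo and R.~Harper. Computational higher type theory IV: Inductive types. arXiv:1801.01568, version of July 2018.
\bibitem{popl} E.~Cavallo and R.~Harper. Higher inductive types in cubical computational type theory. \emph{Proc. ACM Program. Lang.} 3(POPL), 2019.
\bibitem{chm} T.~Coquand, S.~Huber, and A.~M\"ortberg. On higher inductive types in cubical type theory. LICS, 2018. arXiv:1802.01170.
\bibitem{hug} J.~Hugunin. Constructing inductive-inductive types in cubical type theory. FoSSaCS, LNCS 11425, 2019.
\bibitem{kk} A.~Kaposi and A.~Kov\'acs. Signatures and induction principles for higher inductive-inductive types. \emph{Log. Methods Comput. Sci.} 16(1), 2020.
\bibitem{kka} A.~Kaposi, A.~Kov\'acs, and T.~Altenkirch. Constructing quotient inductive-inductive types. \emph{Proc. ACM Program. Lang.} 3(POPL), 2019.
\bibitem{large} A.~Kov\'acs and A.~Kaposi. Large and infinitary quotient inductive-inductive types. LICS, 2020. arXiv:2006.11736.
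\bibitem{ls} P.~L.~Lumsdaine and M.~Shulman. Semantics of higher inductive types. arXiv:1705.07088, 2017.
\bibitem{nfs} F.~Nordvall Forsberg and A.~Setzer. Inductive-inductive definitions. CSL, 2010, pp.~454--468.
\bibitem{swan} A.~W.~Swan. Double negation stable h-propositions in cubical sets. arXiv:2209.15035, 2022.
\bibitem{uem} T.~Uemura. Higher inductive types in $(\infty,1)$-categories. arXiv:2410.17615, 2024.
\bibitem{book} The Univalent Foundations Program. \emph{Homotopy Type Theory: Univalent Foundations of Mathematics}. Institute for Advanced Study, 2013.
\bibitem{agda} A.~Vezzosi, A.~M\"ortberg, and A.~Abel. Cubical Agda: A dependently typed programming language with univalence and higher inductive types. \emph{J. Funct. Program.} 31, 2021.
\end{thebibliography}

\end{document}
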